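# A short proof of ε-regularity for the gradient flow of the Möbius energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Blatt's ε-regularity theorem for the gradient flow of the Möbius energy. The proof uses no evolution equation for localized or higher-order energies. A single inequality, obtained from Duhamel's formula, gives both the curvature bound and all higher derivative bounds. The argument also proves a stronger theorem, which assumes only that the initial curve is flat at small scales and has bounded distortion.

## 1. Introduction

A *curve* is a smooth embedding $\gamma:\mathbb R/\mathbb Z\to\mathbb R^n$. We write $L$ for its length and $d_\gamma$ for the distance along it. We let $u:\mathbb R\to\mathbb R^n$ be an $L$-periodic arclength parametrization, and put $\tau=u'$ and $\kappa=u''$. For $U\subset\mathbb R^n$ let
$$
E_U(\gamma)=\iint_{\gamma^{-1}(U)^2}\Big(\frac1{|\gamma(x)-\gamma(y)|^2}-\frac1{d_\gamma(x,y)^2}\Big)|\gamma'(x)||\gamma'(y)|\,dx\,dy .
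$$
Then $E=E_{\mathbb R^n}$ is O'Hara's Möbius energy [10]. Its $L^2$-gradient, computed by Freedman, He and Wang [5, Lemma 6.1], is the normal field
$$
\mathcal H\gamma(s)=2\,\mathrm{p.v.}\!\int_{-L/2}^{L/2}\Big(2\,\frac{P^\perp_{\tau(s)}\big(u(s+w)-u(s)\big)}{|u(s+w)-u(s)|^2}-\kappa(s)\Big)\frac{dw}{|u(s+w)-u(s)|^2},
$$
where $P_\tau^\perp v=v-\langle v,\tau\rangle\tau$. We consider smooth families of curves solving
$$
\partial_t\gamma=-\mathcal H\gamma. \tag{1}
$$
Since $\mathcal H(\lambda\gamma)=\lambda^{-2}\mathcal H\gamma$, the rescaled family $\lambda^{-1}\gamma_{\lambda^3t}$ is again a solution.

**Theorem A** (Blatt [1, Theorem 3.1]). *For every $E_0$ there are constants $\varepsilon>0$ and $C_k<\infty$ with the following property. Let $(\gamma_t)_{0\le t<T}$ be a maximal smooth solution of (1) with $E(\gamma_0)\le E_0$. Suppose that $t_0\in[0,T)$ and $r>0$ satisfy*
$$
\sup_{z\in\mathbb R^n}E_{B_r(z)}(\gamma_{t_0})\le\varepsilon .
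$$
*Then $T>t_0+r^3$, and*
$$
\|\partial_s^k\gamma_t\|_{L^\infty}\le C_k\,(t-t_0)^{-(k-1)/3}\qquad\text{for all }k\ge1,\ t\in(t_0,t_0+r^3]. \tag{2}
$$

We have corrected two misprints in the arXiv version of [1]. The squares are missing there from the definition of $E_U$, and the bound is printed as $\|\partial_s^k\gamma_{t_0+r^3}\|_{L^\infty}\le C_k(rt)^{-(k-1)/3}$. The proof in [1] reduces to $t_0=0$, $r=1$. In that case (2) contains the printed bound, and in general (2) is the form given by scaling and time translation.

### Previous work

The only earlier proof I know is the one in [1]. It runs three successive localized energy estimates: for the Möbius energy, for $\int|\kappa|^2$, and for $\int|\partial_s^k\kappa|^2$. These rely on commutator and interpolation estimates in Besov spaces. The cutoffs produce nonlocal tails, which are absorbed by a point-picking argument at each stage.

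### What is new

The main contribution is a proof of Theorem A that needs none of this machinery. Small energy is used only at time $t_0$, to show that the curve is flat (Lemma 1). In arclength the flow is a fractional heat equation with a superlinear error of lower order (Lemma 2). Duhamel's formula then gives a smoothing inequality (Lemma 3). A continuity argument turns this inequality into a curvature bound (Lemma 4), and iterating it bounds all derivatives. No constant depends on $n$.

The method also proves more. The *distortion* of a curve is
$$
\operatorname{dis}(\gamma)=\sup_{x\ne y}\frac{d_\gamma(x,y)}{|\gamma(x)-\gamma(y)|}.
$$
Call $\gamma$ *$(\eta,\rho)$-flat* if, for every interval $J\subset\mathbb R$ with $|J|\le\rho$, the set $u(J)$ lies within distance $\eta|J|$ of some line.

**Theorem B.** *For every $\beta\ge1$ there are $\eta>0$, $M\in\mathbb N$ and $C_k<\infty$ with the following property. Let $(\gamma_t)_{0\le t<T}$ be a maximal smooth solution of (1). If $\operatorname{dis}(\gamma_0)\le\beta$ and $\gamma_0$ is $(\eta,Mr)$-flat, then $T>r^3$ and (2) holds with $t_0=0$.*

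Theorem B assumes no energy bound. For example, it applies uniformly to a regular polygon with sufficiently many sides whose corners are rounded at an arbitrarily small scale. The energies of these curves are unbounded.

### Inputs and credit

We take two facts about (1) from the literature. Both are also used in [1].

* The energy is nonincreasing along smooth solutions, because $\mathcal H$ is its gradient [5].
* Every curve is the initial value of a smooth solution on some time interval ([6, Theorem 2.1], [2]). We need no estimate for this interval.

The splitting of $\mathcal H$ into a fractional Laplacian and a remainder is due to He [6]. Blatt [1, 2, 3] expresses the remainder through differences of tangents, and uses Hölder heat kernel estimates for short-time existence. Scale-invariant time-weighted norms are a standard tool for rough initial data; see Koch and Lamm [9]. Chen, Hu and Nguyen [4] use such norms for other nonlocal equations, and they too avoid cutoffs by writing one representation formula for each base point. Hershkovits [7] combines flatness, curvature bounds and displacement bounds in a related way for mean curvature flow.

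## 2. Notation and elementary facts

**Hölder norms.** Let $\alpha=k+\mu$ with $k\in\mathbb N_0$ and $0\le\mu<1$. For a smooth function $f$ on $\mathbb R$ put
$$
\|f\|_\alpha=\sum_{j=0}^k\sup|f^{(j)}|+\sup_{y\ne z}\frac{|f^{(k)}(y)-f^{(k)}(z)|}{|y-z|^\mu},
$$
omitting the last term if $\mu=0$. Norms of functions along a curve are always taken in arclength. We write $\|f\|_{\alpha,y}$ for the same norm on $[y-1,y+1]$. Thus $\|f\|_\alpha\le C\sup_y\|f\|_{\alpha,y}$.

We use the following standard facts, on $\mathbb R$ and on these intervals [8, Appendix A].

* The norms increase with $\alpha$, up to constants.
* $\|fg\|_\alpha\le C\|f\|_\alpha\|g\|_\alpha$.
* If $\inf f>0$, then $\|1/f\|_\alpha$ is bounded in terms of $\alpha$, $\|f\|_\alpha$ and $1/\inf f$.
* $\|f\|_{(1-\theta)\alpha+\theta\alpha'}\le C\|f\|_\alpha^{1-\theta}\|f\|_{\alpha'}^\theta$ for $0<\theta<1$.

For $\mathbb R^n$-valued functions the constants do not depend on $n$, by Leibniz's rule and by pairing with unit vectors.

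**Differences.** Let $\Delta_wf=f(\cdot+w)-f$ and $S_wf=\Delta_wf+\Delta_{-w}f$. For $\nu\ge3/4$ we have
$$
\|\Delta_wf\|_{\nu-3/4}\le|w|\,\|f\|_{\nu+1/4},\qquad \|\Delta_wf\|_{\nu+1/4}\le2\|f\|_{\nu+1/4}.
$$
Interpolation gives $\|\Delta_wf\|_\nu\le C|w|^{1/4}\|f\|_{\nu+1/4}$. Since $S_wf=\int_0^w\big(f'(\cdot+y)-f'(\cdot-y)\big)dy$, it follows that
$$
\|S_wf\|_\nu\le C|w|^{5/4}\|f'\|_{\nu+1/4}. \tag{3}
$$

**Chords.** If $|\kappa|\le a$, then for all $s$ and all $\ell>0$,
$$
0\le\ell^2-|u(s+\ell)-u(s)|^2=\frac12\iint_{[s,s+\ell]^2}|\tau(y)-\tau(z)|^2\,dy\,dz\le\frac{a^2\ell^4}{12}. \tag{4}
$$
Taking $\ell=L$ shows that $aL>2$.

**The linear operator.** For smooth periodic $f$ let
$$
Qf=4\int_0^\infty\frac{S_wf-w^2f''}{w^4}\,dw .
$$
Since $\int_0^\infty(\cos w-1+w^2/2)\,w^{-4}dw=\pi/12$, we have $Qe^{i\omega s}=\frac{2\pi}3|\omega|^3e^{i\omega s}$.

Let $G_\theta(y)=\theta^{-1/3}G_1(\theta^{-1/3}y)$ be the even kernel with Fourier transform $\exp(-\frac{2\pi}3\theta|\omega|^3)$. Then $\int G_\theta=1$ and $G_\theta*G_{\theta'}=G_{\theta+\theta'}$. Fourier series show that $\partial_\theta(G_\theta*f)=-G_\theta*Qf$.

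The function $\omega^j\exp(-\frac{2\pi}3|\omega|^3)$ is $C^2$. On each closed half-line it is smooth, with rapidly decreasing derivatives. Four integrations by parts therefore give the first of the following bounds, and scaling gives the second:
$$
|G_1^{(j)}(y)|\le\frac{C_j}{(1+|y|)^4},\qquad \int_{\mathbb R}(1+|y|)\,|G_\theta^{(j)}(y)|\,dy\le C_j\,\theta^{-j/3}\quad(0<\theta\le1). \tag{5}
$$

## 3. Energy controls distortion and flatness

That energy bounds distortion is classical [5, 10]. Evaluating the integral in the usual argument exactly also gives flatness.

**Lemma 1.** *(a) Every curve satisfies $\operatorname{dis}(\gamma)\le e^{2+E(\gamma)/2}$.*

*(b) For all $\eta>0$ and $M\in\mathbb N$ there is $\varepsilon>0$ such that every curve with $\sup_zE_{B_r(z)}(\gamma)\le\varepsilon$ is $(\eta,Mr)$-flat.*

*Proof.* Let $I=[s,s+\ell]$ with $0<\ell\le L/2$. Put $c=|u(s+\ell)-u(s)|$ and $\lambda=\ell/c\geq 1$. Suppose that $p,q\ge0$ and $z:=p+q\le(\ell-c)/2$. Then $u(s+p)$ and $u(s+\ell-q)$ have distance $\ell-z$ along the curve, and distance at most $c+z$ in $\mathbb R^n$. The energy integrand is symmetric and nonnegative, so
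$$
E_{u(I)}(\gamma)\ge2\int_0^{(\ell-c)/2}\Big(\frac z{(c+z)^2}-\frac z{(\ell-z)^2}\Big)dz=2\log\lambda-4\,\frac{\lambda-1}{\lambda+1}=:\Phi(\lambda).
$$
Since $\Phi(\lambda)\ge2\log\lambda-4$, this proves (a).

For (b), note that $\Phi(1)=0$ and $\Phi'(\lambda)=\frac{2(\lambda-1)^2}{\lambda(\lambda+1)^2}>0$ for $\lambda>1$. Put
$$
\mu=\min\Big\{\frac15,\frac\eta{8M}\Big\},\qquad \varepsilon=\Phi\big((1-\mu^2)^{-1/2}\big).
$$
Let $\tau_I$ be the mean of $\tau$ over $I$, so that $|\tau_I|=1/\lambda$. If $|I|\le\min\{r,L/2\}$, then $u(I)$ lies in a ball of radius $r$, so $\Phi(\lambda)\le\varepsilon$. Hence
$$
\frac1{|I|}\int_I|\tau-\tau_I|\le\Big(\frac1{|I|}\int_I|\tau-\tau_I|^2\Big)^{1/2}=\big(1-|\tau_I|^2\big)^{1/2}\le\mu .
$$
If two such intervals of equal length overlap in half their length, integrating over the overlap shows that their means differ by at most $4\mu$. The means over adjacent intervals of equal length therefore differ by at most $8\mu$.

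The two halves of $[0,L]$ have opposite means. So $r\ge L/2$ would give $2\sqrt{1-\mu^2}\le8\mu$, which is false. Thus $r<L/2$.

Now split an interval $J$ with $|J|\le Mr$ into $M$ equal parts, and let $I$ be the first. Then $\int_J|\tau-\tau_I|\le8M\mu|J|\le\eta|J|$. Hence $u(J)$ lies within $\eta|J|$ of the line through its initial point with direction $\tau_I$. ∎

## 4. The structure of the gradient

**Lemma 2.** *Let $\alpha\ge2$. If $\operatorname{dis}(\gamma)\le\beta$ and $\|\kappa\|_\alpha\le a\le A$, then*
$$
\|\mathcal H\gamma-Qu\|_{\alpha-1/4}\le Ca^{3/2},\qquad\|\mathcal H\gamma\|_{\alpha-5/4}\le Ca,
$$
*where $C=C(\alpha,\beta,A)$.*

*Proof.* Put $\nu=\alpha-1/4$ and $m=m(w)=\min\{a|w|,1\}$. From $|\tau|=1$ and $\tau'=\kappa$ we get $\|\tau\|_\nu\le C$ and $\|\Delta_w\tau\|_\nu\le Cm$. Hence the functions
$$
b_w=\int_0^1\Delta_{\theta w}\tau\,d\theta,\qquad e_w=\frac12\int_0^1|\Delta_{\theta w}\tau|^2\,d\theta
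$$
satisfy $\|b_w\|_\nu\le Cm$ and $\|e_w\|_\nu\le Cm^2$. We have $\Delta_wu=w(\tau+b_w)$, and $|\tau|=1$ gives $\langle b_w,\tau\rangle=-e_w$. Therefore
$$
P_\tau^\perp\Delta_wu=w(b_w+e_w\tau),\qquad \frac{|\Delta_wu|^2}{w^2}=1-2e_w+|b_w|^2 .
$$

Set $q_w=w^2/|\Delta_wu|^2$ for $0<|w|\le L/2$, and $q_w=0$ for $|w|>L/2$. We claim that, for all $w\neq0$,
$$
\|q_w\|_\nu\le C,\qquad\|q_w-1\|_\nu\le Cm^2 .
$$
For $|w|\le L/2$ this follows from $1/q_w\ge\beta^{-2}$, $\|1/q_w\|_\nu\le C$ and $q_w-1=q_w(2e_w-|b_w|^2)$. For $|w|>L/2$ it holds because $aL>2$ forces $m=1$.

In this notation,
$$
\mathcal H\gamma=\mathrm{p.v.}\!\int_{\mathbb R}\Big(\frac{4q_w^2(b_w+e_w\tau)}{w^3}-\frac{2q_w\kappa}{w^2}\Big)dw,\qquad 
Qu=\mathrm{p.v.}\!\int_{\mathbb R}\Big(\frac{4b_w}{w^3}-\frac{2\kappa}{w^2}\Big)dw .
$$
Subtracting gives
$$
\mathcal H\gamma-Qu=\int_{\mathbb R}\Big(\frac{4(q_w^2-1)(b_w+e_w\tau)}{w^3}-\frac{2(q_w-1)\kappa}{w^2}\Big)dw+4\tau\int_0^\infty\frac{e_w-e_{-w}}{w^3}\,dw .
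$$
The first integrand has $\|\cdot\|_\nu$-norm at most $Cam^2/w^2$. Since $\int_{\mathbb R}m^2w^{-2}dw=4a$, the first integral has norm at most $Ca^2$.

For the second integral, write
$$
e_w-e_{-w}=\frac12\int_0^1\big\langle S_{\theta w}\tau,\ \Delta_{\theta w}\tau-\Delta_{-\theta w}\tau\big\rangle\,d\theta .
$$
By (3), $\|e_w-e_{-w}\|_\nu\le Ca^2w^{9/4}$. We use this for $w\le1$. For $w\ge1$ we use $\|e_{\pm w}\|_\nu\le Cm^2\le C(aw)^{3/2}$. The second integral thus has norm at most $C(a^2+a^{3/2})$. As $a\le A$, the first estimate follows.

Finally, $S_wu-w^2\kappa=\int_0^w(w-y)\,S_y\kappa\,dy$. By (3) and the triangle inequality, $\|S_y\kappa\|_{\nu-1}\le Ca\min\{y^{5/4},1\}$. Hence
$$
\|Qu\|_{\nu-1}\le Ca\int_0^\infty\min\{w^{5/4},1\}\,\frac{dw}{w^2}\le Ca .
$$
Together with the first estimate, this proves the second. ∎

## 5. The smoothing inequality

**Lemma 3.** *Let $\alpha\ge2$ and $0<\sigma\le1/2$. Let $\gamma_t$ solve (1) on $[\sigma,1]$, with $\operatorname{dis}(\gamma_t)\le\beta$ and $\|\kappa_t\|_\alpha\le a\le A$ throughout. Then*
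$$
\|\kappa_1\|_{\alpha+1/4}\le C\big(\|G_{1/4}*\kappa_\sigma\|_0+a^{3/2}\big),
$$
*where $C=C(\alpha,\beta,A)$ does not depend on $\sigma$.*

*Proof.* Fix $x_0$, and let $u(\cdot,t)$ be the arclength parametrization of $\gamma_t$ with $u(0,t)=\gamma_t(x_0)$. Because $\mathcal H\gamma$ is normal,
$$
\partial_t\log|\partial_x\gamma|=\langle\kappa,\mathcal H\gamma\rangle . \tag{6}
$$
Differentiating the identity $u\big(\int_{x_0}^x|\partial_x\gamma_t|,\,t\big)=\gamma_t(x)$ in $t$ therefore gives
$$
\partial_tu+Qu=F,\qquad F:=(Qu-\mathcal H\gamma)-\xi\tau,\qquad\xi(s,t):=\int_0^s\langle\kappa,\mathcal H\gamma\rangle\,ds' .
$$
Let $\nu=\alpha-1/4$. Lemma 2 gives $\|\partial_s\xi\|_{\nu-1}\le Ca^2$. Since $\xi(0,t)=0$, we get $\|\xi\|_{\nu,y}\le Ca^2(1+|y|)$. Using Lemma 2 again,
$$
\|F(t)\|_{\nu,y}\le Ca^{3/2}(1+|y|)\qquad\text{for all }y\in\mathbb R .
$$

The function $u$ is bounded, and $\partial_tu$ grows at most linearly in $s$. By (5) we may differentiate under the integral to obtain $\partial_t\big(G_{1-t}*u(t)\big)=G_{1-t}*F(t)$. Thus
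$$
u(1)=G_{1-\sigma}*u(\sigma)+\int_\sigma^1G_{1-t}*F(t)\,dt . \tag{7}
$$
For $0\le j\le3$ and $0<\theta\le1$, (5) gives
$$
\|\partial_s^j(G_\theta*F)\|_{\nu,0}\le\int_{\mathbb R}|G_\theta^{(j)}(y)|\,\|F\|_{\nu,-y}\,dy\le Ca^{3/2}\theta^{-j/3}.
$$
Hence $\|G_\theta*F\|_{\nu+j,0}\le Ca^{3/2}\theta^{-j/3}$. Interpolating between $j=2$ and $j=3$ yields
$$
\|G_\theta*F\|_{\alpha+9/4,\,0}\le Ca^{3/2}\theta^{-5/6},
$$
which is integrable in $\theta$. Differentiating (7) twice in $s$, we conclude that
$$
\|\kappa_1\|_{\alpha+1/4,\,0}\le\|G_{3/4-\sigma}*(G_{1/4}*\kappa_\sigma)\|_{\alpha+1/4}+Ca^{3/2}\le C\|G_{1/4}*\kappa_\sigma\|_0+Ca^{3/2}.
$$
The last step uses (5) and $3/4-\sigma\ge1/4$.

Changing $x_0$ only translates $\kappa_\sigma$, so the right side does not depend on $x_0$. Taking the supremum over $x_0$ proves the lemma. ∎

## 6. Proof of Theorem A

For a solution of (1), let $X_\alpha(t)$ be the $\|\cdot\|_\alpha$-norm of the curvature of the curve $t^{-1/3}\gamma_t$. Passing to the rescaled solution $\lambda^{-1}\gamma_{\lambda^3t}$ replaces $X_\alpha(t)$ by $X_\alpha(\lambda^3t)$. Moreover,
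$$
\|\kappa_t\|_\alpha\le t^{-(\alpha+1)/3}X_\alpha(t)\qquad(0<t\le1). \tag{8}
$$
The function $X_2(t)=\sum_{j=0}^2t^{(j+1)/3}\|\partial_s^j\kappa_t\|_0$ is continuous and tends to $0$ as $t\downarrow0$.

**Lemma 4.** *Let $\beta\ge1$. There is $C_0=C_0(\beta)$, and for every sufficiently small $\delta>0$ there are $M\in\mathbb N$ and $\eta>0$, such that the following holds. Let $\gamma_t$ solve (1) on $[0,t_*]$ with $\operatorname{dis}(\gamma_t)\le\beta$, and let $\gamma_0$ be $(\eta,Mt_*^{1/3})$-flat. Then*
$$
X_2(t)<\delta\quad\text{and}\quad\sup_x|\gamma_t(x)-\gamma_0(x)|\le C_0\,\delta\,t^{1/3}\qquad(0<t\le t_*).
$$

*Proof.* In this proof $C$, $C_0$ and $C_*$ depend only on $\beta$. As long as $X_2\le\delta\le1$, Lemma 2 applied to $t^{-1/3}\gamma_t$ gives $|\mathcal H\gamma_t|\le C\delta t^{-2/3}$. Integrating in time,
$$
|\gamma_t(x)-\gamma_0(x)|\le C_0\,\delta\,t^{1/3}. \tag{9}
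$$
It therefore suffices to exclude a first time at which $X_2=\delta$. Suppose there is one, and rescale so that it equals $1$. Then $\gamma_0$ is $(\eta,M)$-flat, $X_2\le\delta$ on $(0,1]$, and $\|\kappa_1\|_2=\delta$.

Let $\sigma\in(0,1/2]$, to be fixed below, and put
$$
a=\delta/\sigma,\qquad R=a^{-1/2},\qquad h=C_0\,\delta\,\sigma^{1/3}+\eta M .
$$
The parameters will be chosen so that
$$
a\le1,\qquad C_0\delta\le1,\qquad M\ge6\beta R. \tag{10}
$$
By (8), $\|\kappa_t\|_2\le a$ on $[\sigma,1]$. To use Lemma 3 we must estimate $G_{1/4}*\kappa_\sigma$.

Let $u$ be an arclength parametrization of $\gamma_\sigma$. We claim that
$$
|S_wu|\le8h+a^2w^3\qquad(0<w\le R). \tag{11}
$$
Fix $s$, and write $u(s+jw)=\gamma_\sigma(x_j)$ for $j=-1,0,1$. By (9) and (10),
$$
|\gamma_0(x_{\pm1})-\gamma_0(x_0)|\le R+2\le3R,
$$
so $d_{\gamma_0}(x_{\pm1},x_0)\le3\beta R\le M/2$. By flatness, the three points $\gamma_0(x_j)$ lie within $\eta M$ of a line. By (9), the three points $u(s+jw)$ lie within $h$ of that line.

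The vectors $v_\pm=u(s\pm w)-u(s)$ have length at most $w$, and their components orthogonal to the line have length at most $2h$. So the parallelogram they span has area $|v_+\wedge v_-|\le4hw$. Put $D=v_++v_-=S_wu(s)$ and $B=v_+-v_-$. Using (4) and $aw\le1$, we obtain
$$
|D\wedge B|\le8hw,\qquad|\langle D,B\rangle|=\big||v_+|^2-|v_-|^2\big|\le a^2w^4,\qquad|B|\ge w .
$$
Since $|D||B|\le|D\wedge B|+|\langle D,B\rangle|$, this proves (11).

The kernel $G_{1/4}''$ is even and has integral zero, so
$$
G_{1/4}*\kappa_\sigma=G_{1/4}''*u=\int_0^\infty G_{1/4}''(w)\,S_wu\,dw .
$$
Use (11) for $w\le R$, and $|S_wu|\le aw^2$ for $w>R$. The decay in (5) gives
$$
\|G_{1/4}*\kappa_\sigma\|_0\le C\big(h+a^2R+a/R\big)=C\big(h+2a^{3/2}\big).
$$
Lemma 3, with $\alpha=2$ and $A=1$, now yields
$$
\delta=\|\kappa_1\|_2\le C_*\big(\delta\sigma^{1/3}+(\delta/\sigma)^{3/2}+\eta M\big). \tag{12}
$$

Choose the parameters in the following order.

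1. Fix $\sigma\in(0,1/2]$ with $C_*\sigma^{1/3}\le1/4$.
2. Let $\delta$ be so small that $\delta\le\sigma$, $C_0\delta\le1$ and $C_*(\delta/\sigma)^{3/2}\le\delta/4$.
3. Fix an integer $M\ge6\beta(\sigma/\delta)^{1/2}$.
4. Fix $\eta>0$ with $C_*\eta M\le\delta/4$.

Then (10) holds, and (12) gives $\delta\le3\delta/4$, a contradiction. ∎

**Proposition 5.** *Let $\beta,\delta,M,\eta$ be as in Lemma 4, and let $(\gamma_t)_{0\le t<T}$ be a maximal smooth solution of (1). Suppose that $\gamma_0$ is $(\eta,Mr)$-flat and that $\operatorname{dis}(\gamma_t)\le\beta$ for all $t\in[0,r^3]\cap[0,T)$. Then $T>r^3$, and (2) holds with $t_0=0$ and $C_k=C_k(\beta)$.*

*Proof.* Let $\mathcal T=(0,r^3]\cap(0,T)$. Lemma 4 gives $X_2\le1$ on $\mathcal T$.

*Higher derivatives.* Suppose that $X_\alpha\le C(\alpha,\beta)$ on $\mathcal T$ for some $\alpha\ge2$. Given a time in $\mathcal T$, rescale so that it equals $1$. By (8), $\|\kappa_t\|_\alpha\le C'(\alpha,\beta)$ on $[1/2,1]$. Lemma 3 with $\sigma=1/2$ then bounds $X_{\alpha+1/4}$ at the given time, in terms of $\alpha$ and $\beta$ only. By induction every $X_\alpha$ is bounded on $\mathcal T$ in this way. This gives (2) on $\mathcal T$ for $k\ge2$, and the case $k=1$ is trivial.

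*Continuation.* Suppose that $T\le r^3$. By the bounds just proved and Lemma 2, all arclength derivatives of $\mathcal H\gamma$ and of $f=\langle\kappa,\mathcal H\gamma\rangle$ are bounded on $[T/2,T)$. By (6), $g=|\partial_x\gamma|$ is bounded above and away from zero there.

Since $\partial_x=g\,\partial_s$, the quantity $\partial_t\partial_x^j\log g=\partial_x^jf$ is a polynomial in arclength derivatives of $f$ and in $g,\dots,\partial_x^{j-1}g$. By induction on $j$, all $\partial_x^jg$ are bounded. Hence so are all $\partial_t\partial_x^j\gamma=-\partial_x^j\mathcal H\gamma$.

Thus $\gamma_t$ converges in $C^\infty$ as $t\uparrow T$. The limit is regular and has distortion at most $\beta$, so it is embedded. Short-time existence continues the solution past $T$.

The continuation is smooth across $T$. Indeed, by Taylor's formula the integrand of $\mathcal H$ is $w^{-1}$ times a smooth function. So $t\mapsto\mathcal H\gamma_t\in C^\infty$ has as many continuous derivatives as $t\mapsto\gamma_t\in C^\infty$, and (1) gives smoothness inductively. This contradicts maximality, so $T>r^3$. ∎

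**Proof of Theorem A.** Since the energy does not increase, Lemma 1(a) gives $\operatorname{dis}(\gamma_t)\le\beta:=e^{2+E_0/2}$ for all $t$. Choose $\delta,M,\eta$ from Lemma 4, and then $\varepsilon$ from Lemma 1(b). The curve $\gamma_{t_0}$ is then $(\eta,Mr)$-flat. Apply Proposition 5 to $t\mapsto\gamma_{t_0+t}$. ∎

## 7. Proof of Theorem B

It remains to control the distortion without using the energy. Take the constants of Lemma 4 for the distortion bound $4\beta$, with $\delta$ so small that $C_0\delta\le1/(12\beta)$. By Proposition 5, it suffices to show that $\operatorname{dis}(\gamma_t)<4\beta$ on $[0,r^3]\cap[0,T)$.

The distortion is continuous in $t$, because a $C^1$-small perturbation of an embedded curve changes all chords and arcs by factors uniformly close to $1$. Suppose that it reaches $4\beta$ at a first time in this interval, and rescale so that this time is $1$. Lemma 4 gives
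$$
|\kappa_1|\le1,\qquad|\gamma_1-\gamma_0|\le\frac1{12\beta}.
$$

By (4), an arc of $\gamma_1$ of length $\ell\le2$ has chord at least $3\ell/4$. If $1\le\ell\le2$, the corresponding arc of $\gamma_0$ therefore has length at least $3\ell/4-1/6\ge\ell/2$. By subdivision, every arc of $\gamma_1$ of length at least $1$ corresponds to an arc of $\gamma_0$ at least half as long.

Let $d=d_{\gamma_1}(x,y)$. If $d\ge1$, this applies to both arcs joining $x$ and $y$. So $d_{\gamma_0}(x,y)\ge d/2$, and
$$
|\gamma_1(x)-\gamma_1(y)|\ge\frac d{2\beta}-\frac1{6\beta}\ge\frac d{3\beta}.
$$
If $d<1$, the chord is at least $3d/4$. Hence $\operatorname{dis}(\gamma_1)\le3\beta$, a contradiction. ∎
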